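\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Exact and universally consistent tests for subspace dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tests for the number of signal components in non-Gaussian component analysis and inverse regression are usually calibrated by asymptotics or the bootstrap. They also miss signals that do not show in a chosen set of moments. We remove both limitations, assuming only that the noise is Gaussian and independent of the signal. Rotating pairs of observations turns the problem into a classical canonical correlation problem. The resulting eigenvalue test keeps its level at every sample size, is asymptotically non-conservative, and is consistent against every distribution of larger signal dimension, with no moment or coverage condition. In high dimensions with unknown covariance, we attach an exponent $\ell$ to each signal law with an exponential moment. A polynomial-time version of the test, still of finite-sample level, has power tending to one when $n/p^{\ell/2}\to\infty$, whereas polynomials of bounded degree cannot separate the hypotheses when $n/p^{\ell/2}\to0$.
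\end{abstract}

\section{Introduction}

Linear dimension reduction keeps a few linear combinations of a random vector $x\in\R^p$ and discards the rest as noise. The first practical question is how many to keep. We study it in the model
\begin{equation}\label{model}
x=A\begin{pmatrix}z_1\\ z_2\end{pmatrix}+b,\qquad z_2\sim N_{p-k}(0,I)\ \text{ independent of }(y,z_1).
\end{equation}
Here $A$ is non-singular, $z_1\in\R^k$, and $y\in\R^d$ is a response, which may be absent. The joint law of $(y,z_1)$ is arbitrary. The \emph{signal dimension} $q$ is the smallest $k$ for which \eqref{model} holds. The model covers three familiar problems.
\begin{itemize}
\item[(i)] Without a response, it is non-Gaussian component analysis (NGCA; \citealp{Blanchard}). This includes independent component analysis with Gaussian sources.
\item[(ii)] A factor model with $k$ factors and Gaussian errors of arbitrary non-singular covariance satisfies $q\le k$.
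\item[(iii)] If $x$ is Gaussian, $q$ is the dimension of the central subspace in the regression of $y$ on $x$.
\end{itemize}

\citet{NOT} test such dimensions through the eigenvalues of one scatter matrix relative to another, using fourth order blind identification (FOBI) for (i) and sliced inverse regression (SIR) for (iii). Their work leaves two difficulties. The first is calibration. They propose bootstrap tests for small samples, but the justification is asymptotic, and in their FOBI simulations the rejection rates at the true dimension range from $0.000$ to $0.121$ at nominal level $0.05$. The second is blindness. FOBI does not see an independent source with Gaussian kurtosis, and SIR does not see a symmetric dependence. It therefore has to be assumed that the scatter matrices find the whole signal.

For NGCA, further tests were given by \citet{NOTV}, \citet{Jin} and \citet{RN}. The question also decides identifiability in structural vector autoregressions \citep{Guay,Cabello,Junare}. For regression, see \citet{Li}, \citet{BC}, \citet{BY}, \citet{LL} and \citet{Yu}. To our knowledge, none of these procedures has been shown both to keep its level in finite samples and to detect every alternative. We prove three results.
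\begin{itemize}
\item[(a)] An explicit eigenvalue test of $q\le k$ has level $\alpha$ for every $n$ and every null distribution (Theorem~\ref{T1}). Its critical value comes from the null distribution of Pillai's trace.
\item[(b)] With only $k+1$ random features, it is consistent against every distribution with $q>k$. Its rejection probability tends to $\alpha$ at every distribution with $q=k$ (Theorem~\ref{T2}).
\item[(c)] For NGCA in growing dimension, with learned features, it reaches the sample size that is optimal among low-degree polynomial methods (Theorems~\ref{T3} and~\ref{T4}).
\end{itemize}

The main idea is to manufacture a response. We rotate two observations into two new vectors, and regress one of these on functions of the other. The noise coordinates then behave exactly like the errors of a normal linear model, while every signal direction becomes predictable.

Several ingredients are classical. Lemma~\ref{L1} is a subspace version of the characterization of normality by constant regression \citep{KLR}. Related splittings are used to test full normality \citep{Dan} and in data fission \citep{Leiner}. The bound on the smallest roots is of the kind proved by \citet{Schott} for multivariate analysis of variance, and the canonical correlation form of SIR appears in \citet{Fung}. Gaussian thinning is taken from \citet{AGNR}, and generic frequencies from \citet{Bierens} and \citet{Chw}.

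In high dimensions, polynomial-time algorithms for NGCA were given by \citet{TV} and \citet{GS}. Computational thresholds are known for one hidden direction \citep{DKS,MW,DH} and for independent sources with non-zero excess kurtosis \citep{AY}. The closest work to Section~\ref{S4} is that of \citet{DLB}, on subspace estimation in regressions with standard normal predictors. We adapt their leap exponent and their sequential kernel estimator to unlabelled data with unknown covariance. The finite-sample level in (c) has no counterpart there.

Section~\ref{S2} introduces the scatter matrices. Section~\ref{S3} proves (a) and (b), and Section~\ref{S4} proves (c). The arguments themselves are collected in the Appendix.

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms. A prime denotes the transpose and a star on a matrix the conjugate transpose. Throughout, $P$ is the law of $(y,x)$, and $x$ is not concentrated on a hyperplane.

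\section{Scatter matrices from pairs of observations}\label{S2}

Fix $0<s<c$ with $c^2+s^2=1$, for instance $(c,s)=(4/5,3/5)$. From observations $(y_i,x_i)$, $i=1,\dots,n$, form $N=\lfloor n/2\rfloor$ pairs and put
\[
m_i=c\,x_{2i-1}+s\,x_{2i},\qquad r_i=c\,x_{2i}-s\,x_{2i-1},\qquad w_i=(y_{2i-1},y_{2i},r_i).
\]
We call $w_i$ the pseudo-response, and write $(m,r,w)$ for a generic pair.

\begin{definition}
A \emph{feature matrix} is a matrix $F$ with $N$ rows that is a measurable function of $w_1,\dots,w_N$ and of a random element independent of these $n$ observations.
\end{definition}

The random element may be a separate training sample. Let $M$ be the matrix with rows $m_i'$, after centring its columns. Let $\mathcal F$ be the span of the centred columns of $F$, with dimension $h$ and orthogonal projection $P_{\mathcal F}$. Our two scatter matrices are
\[
\hat S_1=M'M/N,\qquad \hat S_2=M'P_{\mathcal F}M/N .
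\]
The eigenvalues $\hat\lambda_1\ge\dots\ge\hat\lambda_p$ of $\hat S_1^{-1}\hat S_2$ are the squared sample canonical correlations between $m$ and the features.

The first lemma says that inverse regression on $w$ misses nothing.

\begin{lemma}\label{L1}
Suppose that $\E e^{u'x}<\infty$ for all $u\in\R^p$. Then
\[
\mathcal N=\{v\in\R^p:\ \E(v'm\mid w)\text{ is a.s.\ constant}\}
\]
has dimension $p-q$. In every representation \eqref{model} with $k=q$, it is spanned by the last $p-q$ rows of $A^{-1}$.
\end{lemma}

The condition $s\neq c$ is needed. If $s=c$ and $x$ is symmetric, then $\E(m\mid r)=0$.

The moment condition can always be arranged. Fix $\epsilon>0$ and keep each observation independently with probability $e^{-\epsilon|x_i|^2}$. The retained observations are a random sample from the law $P^\epsilon\propto e^{-\epsilon|x|^2}P$, under which $x$ has all exponential moments.

\begin{lemma}\label{L2}
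The law $P$ satisfies \eqref{model} with a given affine function $z_1$ of $x$ if and only if $P^\epsilon$ does. In particular, both have the same signal dimension.
\end{lemma}

The \emph{signal space} $\mathcal S$ is the span of the first $q$ rows of $A^{-1}$ in a representation with $k=q$. By the two lemmas it equals $\Sigma^{-1}\mathcal N^\perp$, where $\Sigma=\Cov(x)$ and $\mathcal N$ are computed under $P^\epsilon$. Hence it is uniquely defined.

\section{Testing for subspace dimension in finite samples}\label{S3}

\subsection{The null hypothesis and test statistic}

For $0\le k<p$ we test
\[
H_{0k}:\ q\le k\qquad\text{with the statistic}\qquad T_k=\hat\lambda_{k+1}+\dots+\hat\lambda_p .
\]
Let $V(a,h,\nu)$ be the sum of the squared entries of an $a\times h$ block of a Haar distributed $\nu\times\nu$ orthogonal matrix. Its law is the null distribution of Pillai's trace. It has mean $ah/\nu$, and $\nu V(a,h,\nu)\to_d\chi^2_{ah}$ as $\nu\to\infty$. Let $\tau_\alpha(a,h,\nu)$ be its upper $\alpha$-quantile. By Markov's inequality,
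\begin{equation}\label{markov}
\tau_\alpha(a,h,\nu)\le ah/(\nu\alpha).
\end{equation}
We reject $H_{0k}$ when $\hat S_1$ is non-singular, $h>k$, and
\begin{equation}\label{test}
T_k>\tau_\alpha(p-k,\,h-k,\,N-1-k).
\end{equation}

\subsection{Exact tests for dimension}

\begin{theorem}\label{T1}
Let $x_i=A(z_{1i}',z_{2i}')'+b$, where $z_{1i}\in\R^k$ and the $z_{2i}$ are i.i.d.\ $N_{p-k}(0,I)$, independent of the array $(y_i,z_{1i})_{i\le n}$. Let $F$ be any feature matrix. When $\hat S_1$ is non-singular and $h>k$, we have $T_k\le T_k^\circ$ for a variable $T_k^\circ$ whose conditional law, given the signals, the pseudo-responses and $F$, is that of $V(p-k,h-k,N-1-k)$.

Consequently the test \eqref{test} rejects with probability at most $\alpha$, for every $n$ and $p$.
\end{theorem}

The signals need not be independent or identically distributed. The theorem therefore also covers mixtures of images and Gaussian white noise, as in the example of \citet{NOT}. The bound cannot be improved in general: $T_k=T_k^\circ$ whenever the centred signal coordinates of the $m_i$ lie in $\mathcal F$.

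\subsection{Consistency against all alternatives}

Now let the observations be a random sample from $P$.

\medskip\noindent{\bf The omnibus test.} {\it
\begin{enumerate}
\item Thin the sample as in Section~\ref{S2}, and form $N$ pairs from what remains.
\item Put $\tilde w_i=(\arctan y_{2i-1},\arctan y_{2i},r_i)$, with $\arctan$ applied coordinatewise.
\item Fix $H>k$. Draw $(\omega_j,\varphi_j)$, $j=1,\dots,H$, independently from a fixed density on $\R^{2d+p}\times\R$.
\item Apply \eqref{test} with $F_{ij}=\cos(\omega_j'\tilde w_i+\varphi_j)$.
\end{enumerate}}

\begin{theorem}\label{T2}
For every $P$, the omnibus test has the following properties.
\begin{itemize}
\item[(i)] If $q\le k$, its rejection probability is at most $\alpha$ for every $n$.
\item[(ii)] If $q=k$, then $NT_k\to_d\chi^2_{(p-k)(H-k)}$, and the rejection probability tends to $\alpha$.
\item[(iii)] If $q>k$, then $T_k$ converges almost surely to a positive limit, and the rejection probability tends to one.
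\end{itemize}
Parts (ii) and (iii) hold conditionally on almost every choice of the $(\omega_j,\varphi_j)$, and hence also unconditionally.
\end{theorem}

Take $H\ge p$. Let $\hat q$ be the smallest $k$ for which $H_{0k}$ is accepted, with $\hat q=p$ if there is none.

\begin{corollary}\label{C1}
For every $P$ and $n$, $\Prob(\hat q\le q)\ge1-\alpha$. If $\alpha=\alpha_n\to0$ and $n\alpha_n\to\infty$, then $\Prob(\hat q=q)\to1$ for every $P$. The span of the $\hat q$ leading eigenvectors of $\hat S_1^{-1}\hat S_2$ then estimates $\mathcal S$ with error $O_P(n^{-1/2})$.
\end{corollary}

The rejection probability becomes affine invariant if the data are first standardized by the mean and covariance matrix of a pilot sample that is set aside, and the $\omega_j$ are standard normal and independent of the $\varphi_j$. The results then apply conditionally on any pilot sample with non-singular covariance matrix.

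\subsection{An example}

Let $x$ be a non-singular mixture of independent sources. The first source is Cauchy. The second takes the values $0,\pm\sqrt3$ with probabilities $2/3,1/6,1/6$. The others are standard normal, and $y$ is the square of the third. Then $q=3$.

The population FOBI and SIR matrices do not exist here. Even without the Cauchy source, FOBI would miss the second source, whose first five moments are Gaussian, and SIR would miss the third. The omnibus test with three features rejects $H_{02}$ with probability tending to one. For $p>3$, the test of $H_{03}$ has level $\alpha$ at every sample size.

\section{Testing for subspace dimension in high dimensions}\label{S4}

\subsection{The model and the critical exponent}

In this section there is no response. Under the alternative, \eqref{model} holds with a signal $z_1\in\R^q$ of fixed law $\mu$. We assume that $\mu$ has mean zero, covariance $I_q$, signal dimension $q$, and a finite moment generating function near the origin. The dimension $p$ may grow with $n$, and $A$ and $b$ are arbitrary and unknown.

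Let $\K_j$ be the $j$th cumulant tensor of $\mu$. For a subspace $E\subset\R^q$ and $\ell\ge2$, put
\[
\Phi_\ell(E)=\operatorname{span}\{\K_{t+1}(\,\cdot\,,u_1,\dots,u_t):\ t\ge2,\ \text{at most $\ell-1$ of the $u_i$ lie outside }E\}.
\]
This space is increasing in both $E$ and $\ell$. The spaces $E^0=\{0\}$, $E^{i+1}=\Phi_\ell(E^i)$ therefore increase, and within $q$ steps they reach a fixed point $E_\ell$. Informally, $E_\ell$ is what can be discovered step by step from cumulants that involve at most $\ell$ directions not yet found.

\begin{lemma}\label{L3}
\begin{itemize}
\item[(i)] $E_2=\{0\}$, and $E_\ell$ increases to $\R^q$.
\item[(ii)] A cumulant of order at least three vanishes if between $1$ and $\ell$ of its arguments lie in $E_\ell^\perp$ and the others lie in $E_\ell$.
\item[(iii)] $E_\ell$ has a basis of vectors $\K_{t+1}(\,\cdot\,,e,\dots,e)$ with $t\ge2$ and $e\in E_\ell$.
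\end{itemize}
\end{lemma}

\begin{definition}
For $k<q$, the \emph{critical exponent} is $\ell_k=\min\{\ell:\dim E_\ell>k\}$.
\end{definition}

Thus $3\le\ell_k<\infty$. For independent sources, list for each source the lowest order $j\ge3$ at which it has a non-zero cumulant. Then $\ell_k$ is the $(k+1)$th smallest entry of the list.

For dependent sources, $\ell_k$ can be much smaller than the cumulant orders involved. Let $(u,v)$ have density $f(u)\phi(v)\{1+g(u)\sin v\}$. Here $f$ is the standardized exponential density and $\phi$ the standard normal density. The function $g$ satisfies $|g|\le1$ and is orthogonal in $L^2(f)$ to the polynomials of degree at most $8$, but not to $u^9$. Then $v$ enters no non-zero cumulant of order $3$ to $9$, and yet $\ell_1=3$.

\subsection{Exact tests with learned features}

For a block of $2t+1$ observations $x_1,\dots,x_{2t+1}$, with $t\ge2$ and $\theta=2\pi/(2t+1)$, put
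\begin{equation}\label{etaxi}
\eta=\sum_{j=1}^{2t+1}\cos(tj\theta)\,x_j,\qquad \xi=\sum_{j=1}^{2t+1}e^{\sqrt{-1}\,j\theta}x_j .
\end{equation}
We shall see that $\eta\otimes\xi^{\otimes t}$ is unbiased for a multiple of the cumulant tensor of order $t+1$. This is a variant of the formula of \citet{Good}. As with $m$ and $r$, the noise parts of $\eta$ and $\xi$ are independent.

\medskip\noindent{\bf The learned test with parameter $J\ge2$.} {\it
\begin{enumerate}
\item Divide the sample into $J+2$ parts of equal size. Multiply all observations by $\hat\Sigma^{-1/2}$, where $\hat\Sigma$ is the covariance matrix of the first part. Set $\hat E=\{0\}$.
\item Treat the next $J$ parts in turn. Let $\Pi$ be the orthogonal projection onto the current $\hat E$. For each $2\le t\le J$ and $0\le a\le t$, cut the part into $2L$ blocks of size $2t+1$, with $L$ maximal, and compute
\[
\hat M_{t,a}=\operatorname{Re}\frac1{L^2}\sum_{i=1}^L\sum_{j=L+1}^{2L}\eta_i\eta_j'\,(\xi_i'\bar\xi_j)^a\,(\xi_i'\Pi\bar\xi_j)^{t-a}.
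\]
Then add to $\hat E$ the $J$ leading left singular vectors of each $\hat M_{t,a}$.
\item Apply \eqref{test} to the last part, at level $2^{1-J}\alpha$. The features are the monomials of degree at most $J$ in the coordinates of the projection of $r_i$ onto $\hat E$.
\end{enumerate}}

The test accepts if $\hat\Sigma$ is singular or a part is too small for these steps. The \emph{adaptive test} rejects if the learned test rejects for some $2\le J\le\sqrt{\log n}$. It uses no knowledge of $\mu$.

Always $\dim\hat E\le J^4$, so there are $n^{o(1)}$ features. The critical values may be replaced by their bound \eqref{markov}. The whole procedure then takes $n^{2+o(1)}p$ arithmetic operations, counting $O(p^3)$ for a singular value decomposition.

\begin{theorem}\label{T3}
The adaptive test has level $\alpha$ for all $n$, $p$ and all laws in $H_{0k}$, with no moment condition. For every $\mu$ as above with $q>k$, its power tends to one, uniformly in $A$ and $b$, whenever
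\[
n/p^{\ell_k/2}\to\infty .
\]
\end{theorem}

\subsection{A lower bound}

\begin{theorem}\label{T4}
Let $\mu$ be as above with $q>k$, and put $\ell=\ell_k$. For each $p\ge q$ there are a law $Q$ in $H_{0k}$ and a random orthogonal matrix $A$ with the following property. Let $\mathbb Q=Q^{\otimes n}$, and let $\Prob$ be the law of a sample with signal law $\mu$, mixing matrix $A$ and $b=0$. If $nD^{3\ell/2}/p^{\ell/2}\to0$, then
\[
|\E_{\Prob}f-\E_{\mathbb Q}f|\le o(1)\,(\operatorname{Var}_{\mathbb Q}f)^{1/2},
\]
uniformly over all polynomials $f$ of degree at most $D$ in the sample.
\end{theorem}

For bounded $D$, the threshold is exactly that of Theorem~\ref{T3}. For $D$ a power of $\log p$, the two agree up to logarithms. In this sense the finite-sample guarantee costs nothing in the order of the sample size. Bounds of this type are standard evidence of computational hardness \citep{KWB}, but they do not cover all algorithms. Lattice methods do better for some discrete signals \citep{DK}.

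\section{Final remarks}

Theorem~\ref{T1} holds for any features computed from the pseudo-responses or from separate data. They can therefore be chosen by any learning method without affecting the level. Theorems~\ref{T2} and~\ref{T3} give two choices with guaranteed power.

Gaussian noise is essential to the argument. In the supervised case our model is thus narrower than the SIR model of \citet{NOT}, which allows any independent noise. We also do not treat their principal component problem, in which a Gaussian signal differs from the noise only by its variance. Pairing discards some information, so a test aimed at kurtosis alone may be more powerful against kurtosis alternatives. We have not optimized $(c,s)$, $\epsilon$ or the frequency distribution, and we report no simulations.

\section{Appendix}

\subsection{Proofs for Section~\ref{S2}}

{\bf Proof of Lemma~\ref{L1}.}
Suppose that \eqref{model} holds. Up to a constant, the last $p-k$ coordinates of $A^{-1}m$ are $cz_{21}+sz_{22}$, where $z_{21}$ and $z_{22}$ are the noise vectors of the two observations. This vector is independent of $cz_{22}-sz_{21}$, the signals and the responses jointly, and hence of $w$. So the last $p-k$ rows of $A^{-1}$ lie in $\mathcal N$, and $\dim\mathcal N\ge p-q$.

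For the converse, put $k=p-\dim\mathcal N$. After an affine transformation, $\E x=0$, $\Cov(x)=I$, and $\mathcal N$ is spanned by the last $p-k$ coordinate vectors. Fix $v\in\mathcal N$. For a Borel set $B$ with $\Prob(y\in B)>0$, put
\[
G_B(u)=\E\{1(y\in B)e^{u'x}\},\qquad g_B=\partial_v\log G_B .
\]
We omit the subscript when $B=\R^d$. Since $\E(v'm\mid w)=0$,
\[
0=\E\{v'm\,1(y_1\in B)\,e^{u'r}\}=G_B(-su)\,G(cu)\,\{c\,g_B(-su)+s\,g(cu)\}.
\]
With $\rho=-s/c$, this says that $g_B(\rho u)=\rho\,g(u)$ for all $u$.

Take $B=\R^d$ and iterate. As $|\rho|<1$, $g(0)=0$ and $\nabla g(0)=v$, we get
\[
g(u)=\lim_{j\to\infty}\rho^{-j}g(\rho^ju)=v'u .
\]
It follows that $g_B(u)=v'u$ for every $B$. This holds for all $v\in\mathcal N$, so $G_B(u_1,u_2)=G_B(u_1,0)\,e^{|u_2|^2/2}$. The last $p-k$ coordinates of $x$ are therefore standard normal, and independent of $y$ and the first $k$ coordinates jointly. Hence $q\le k$. \qed

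\medskip\noindent{\bf Proof of Lemma~\ref{L2}.}
Let $P$ satisfy \eqref{model}, and let $Q$ be a probability law such that $\log(dQ/dP)$ is a quadratic polynomial in $x$. Under $Q$, the conditional density of $z_2$ given $(y,z_1)$ is proportional to
\[
\exp\{-\tfrac12z_2'Cz_2+z_2'(Bz_1+e)\}
\]
for some fixed $B$, $e$ and symmetric $C$. Since $Q$ has finite mass, $C$ is positive definite. Then $C^{1/2}\{z_2-C^{-1}(Bz_1+e)\}$ is standard normal and independent of $(y,z_1)$. So $Q$ satisfies \eqref{model} with the same $z_1$. Apply this to $(P,P^\epsilon)$ and to $(P^\epsilon,P)$. \qed

\subsection{Proofs for Section~\ref{S3}}

{\bf Proof of Theorem~\ref{T1}.}
The eigenvalues depend on $M$ only through its column space, so we may take $A=I$ and $b=0$. We may also assume $N>p$. Condition on the signals, the pseudo-responses and $F$. As in the proof of Lemma~\ref{L1}, the last $p-k$ coordinates of the $m_i$ are then still i.i.d.\ standard normal.

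Work in the $(N-1)$-dimensional space of centred vectors. Let $\mathcal M_1$ be the span of the first $k$ columns of $M$. If $\dim\mathcal M_1<k$, then $\hat S_1$ is singular and the test accepts. Otherwise the column space of $M$ is $\mathcal M_1\oplus\mathcal M_2$, where $\mathcal M_2$ is spanned by the projections of the noise columns onto $\mathcal M_1^\perp$. Thus $\mathcal M_2$ is a uniformly distributed $(p-k)$-dimensional subspace of the $(N-1-k)$-dimensional space $\mathcal M_1^\perp$.

The space $\mathcal F\cap\mathcal M_1^\perp$ has dimension at least $h-k$. Choose an orthonormal basis $(V_1,V_2)$ of $\mathcal F$, determined by the conditioning variables, such that the $h-k$ columns of $V_2$ lie in this space. Let $U_1$ and $U_2$ be orthonormal bases of $\mathcal M_1$ and $\mathcal M_2$. The $\hat\lambda_j$ are the eigenvalues of $CC'$, where
\begin{equation}\label{C}
C=(U_1,U_2)'(V_1,V_2)=\begin{pmatrix}C_{11}&0\\ C_{21}&C_{22}\end{pmatrix}.
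\end{equation}
Now $CC'$ is the sum of $\operatorname{diag}(0,C_{22}C_{22}')$ and a matrix of rank at most $k$. By Weyl's inequality, $\hat\lambda_{k+j}$ is at most the $j$th largest eigenvalue of $C_{22}C_{22}'$. Hence $T_k\le T_k^\circ:=\|C_{22}\|_F^2$.

Since $C_{22}=U_2'V_2$, with $V_2$ fixed and $\mathcal M_2$ uniform, $T_k^\circ$ has the stated law. If $\mathcal M_1\subset\mathcal F$, we can take $V_1=U_1$. Then $C=\operatorname{diag}(I,C_{22})$ and equality holds. \qed

\medskip\noindent{\bf Proof of Theorem~\ref{T2}.}
Given the thinning indicators, the retained observations are a random sample from $P^\epsilon$. Part (i) now follows from Lemma~\ref{L2} and Theorem~\ref{T1}; if $q<k$, move $k-q$ noise coordinates into $z_1$. Also $N/n$ converges almost surely to a positive constant. From here on, expectations refer to $P^\epsilon$.

Put $f_j=\cos(\omega_j'\tilde w+\varphi_j)$. We first show that
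\begin{equation}\label{generic}
g\in L^2,\quad \E(g\mid w)\neq0\quad\Longrightarrow\quad \E(gf_j)\neq0\ \text{ for almost every }(\omega_j,\varphi_j).
\end{equation}
The map $(\omega,\varphi)\mapsto\E\{g\cos(\omega'\tilde w+\varphi)\}$ is real analytic, because $\tilde w$ has all exponential moments. If it vanished identically, uniqueness of Fourier transforms would give $\E(g\mid\tilde w)=0$. But $\tilde w$ and $w$ generate the same $\sigma$-field. So the map is not identically zero, and its zero set is Lebesgue null.

The vectors $\gamma_j=\Cov(m,f_j)$ lie in $\mathcal N^\perp$, which has dimension $q$ by Lemmas~\ref{L1} and~\ref{L2}. Suppose that $\gamma_1,\dots,\gamma_{j-1}$ do not span $\mathcal N^\perp$. Choose $v\neq0$ in $\mathcal N^\perp$ orthogonal to them, and apply \eqref{generic} to $g=v'(m-\E m)$. This gives $v'\gamma_j\ne0$ almost surely. So $\Gamma=(\gamma_1,\dots,\gamma_H)$ almost surely has rank $\min(q,H)$.

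If $q<p$, then $r$ has a non-degenerate Gaussian linear functional, and the square integrable functions of $w$ form an infinite-dimensional space. Apply \eqref{generic} to a non-zero such function orthogonal to $1,f_1,\dots,f_{j-1}$. It follows that $\Sigma_f=\Cov(f_1,\dots,f_H)$ is almost surely non-singular. If $q=p$, we discard any feature that is an affine combination of earlier ones. This changes neither $\mathcal F$ nor the range of $\Gamma$, and makes $\Sigma_f$ non-singular.

Fix frequencies with these properties. Since $\Cov(m)=\Sigma$,
\begin{equation}\label{limit}
\hat S_1^{-1}\hat S_2\to\Sigma^{-1}\Gamma\Sigma_f^{-1}\Gamma'\quad\text{almost surely, with error }O_P(n^{-1/2}).
\end{equation}
The limit has exactly $\min(q,H)$ positive eigenvalues. If $q>k$, then $T_k$ has a positive limit and eventually $h>k$, while the critical value is $O(1/N)$ by \eqref{markov}. This proves (iii).

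For (ii), note that eventually $h=H$. The singular values of $C_{11}$ in \eqref{C} are the sample canonical correlations between the features and the $k$ signal coordinates of $m$. They have positive limits, because $\Gamma$ has rank $k$ and the noise coordinates are uncorrelated with the features. Uniformity of $\mathcal M_2$ shows that $C_{21}$ and $C_{22}$ are $O_P(N^{-1/2})$. Moreover,
\[
C=\begin{pmatrix}I&0\\ C_{21}C_{11}^{-1}&I\end{pmatrix}\begin{pmatrix}C_{11}&0\\0&C_{22}\end{pmatrix}.
\]
The ordered singular values of $C$ thus equal those of the second factor up to factors $1+O_P(N^{-1/2})$. Hence $T_k=\{1+O_P(N^{-1/2})\}T_k^\circ$. Finally, $NT_k^\circ\to_d\chi^2_{(p-k)(H-k)}$, and $N\tau_\alpha$ tends to the corresponding quantile. \qed

\medskip\noindent{\bf Proof of Corollary~\ref{C1}.}
The event $\hat q>q$ requires rejection of the true hypothesis $H_{0q}$, so it has probability at most $\alpha$. For $k<q$, the statistic $T_k$ has a positive limit, and the critical value is $O(1/(n\alpha_n))$. The last claim follows from \eqref{limit} by eigenspace perturbation, since the limit there is diagonalizable with range $\Sigma^{-1}\mathcal N^\perp=\mathcal S$. \qed

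\subsection{Proofs for Section~\ref{S4}}

{\bf Proof of Lemma~\ref{L3}.}
(i) Every generator of $\Phi_2(\{0\})$ has a zero argument, so $E_2=\{0\}$. Monotonicity in $\ell$ is inherited from $\Phi_\ell$. Suppose that a unit vector $v$ is orthogonal to every $E_\ell$. Then $\K_j(v,\cdot,\dots,\cdot)=0$ for all $j\ge3$, so $\log\E e^{u'z_1}-|u|^2/2$ is constant in the direction $v$ near the origin. This makes $v'z_1$ standard normal and independent of the orthogonal coordinates, which contradicts the minimality of $q$.

(ii) Take one of the arguments in $E_\ell^\perp$ as the first. Contraction with the remaining arguments gives a vector in $\Phi_\ell(E_\ell)=E_\ell$, which is orthogonal to the first argument.

(iii) The stated vectors lie in $\Phi_\ell(E_\ell)=E_\ell$. Let $v\in E_\ell$ be orthogonal to all of them. By polarization, $\K_{t+1}(v,e_1,\dots,e_t)=0$ for all $e_i\in E_\ell$. In any generator of $\Phi_\ell(E_\ell)$, split each $u_i$ along $E_\ell\oplus E_\ell^\perp$. By (ii), its inner product with $v$ is zero. Hence $v=0$. \qed

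\medskip
We use two known inequalities. Let $B$ be a fixed real matrix and $Y$ a standard Gaussian matrix with at most $p$ columns. Then \citep[Proposition~10.1]{HMT}
\begin{equation}\label{gordon}
\E\|BY\|\le\|B\|_F+\sqrt p\,\|B\|.
\end{equation}
Let $X_i$ be independent positive semidefinite Hermitian $\nu\times\nu$ matrices. Then, with an absolute constant $C$ \citep[Theorem~5.1]{Tropp},
\begin{equation}\label{tropp}
\E\Big\|\sum_iX_i\Big\|\le2\Big\|\sum_i\E X_i\Big\|+C\log(2\nu)\,\E\max_i\|X_i\|.
\end{equation}

\medskip\noindent{\bf Proof of Theorem~\ref{T3}.}
For each $J$, the features are functions of the earlier parts and of the $r_i$ of the last part. Theorem~\ref{T1} and $\sum_{J\ge2}2^{1-J}=1$ give the level.

For the power, put $\ell=\ell_k$. Fix $J\ge\max(q,2)$ so large that each $E^i$ is spanned by generators with $t\le J$, and that the basis in Lemma~\ref{L3}(iii) has $t\le J$. It suffices to treat the learned test with this $J$. Constants $C$ depend only on $\mu$ and $J$. We identify $\R^q$ with the first $q$ coordinates of $\R^p$, and put $z=(z_1',z_2')'$.

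\smallskip\noindent{\it Step 1: standardization.}
Let $\hat\Sigma_z$ be the covariance matrix of the $z_i$ in the first part, and put $G=\hat\Sigma_z^{-1/2}$. The standardized observations are $OGz_i$ plus a common constant, for an orthogonal $O$ determined by the first part. The rest of the procedure is unaffected by translations and is orthogonally equivariant. We may therefore take the observations to be $Gz_i$, which removes $A$ and $b$.

The signal block of $\hat\Sigma_z$ tends to $I_q$. The off-diagonal block has Frobenius norm $O_P(\sqrt{p/n})$. The noise block is a Wishart matrix within $O_P(\sqrt{p/n})$ of the identity in operator norm. Thus $\|G-I\|\to_P0$.

In Steps 2 and 3 we fix a round and condition on the earlier parts, with $\|G\|\le2$. We also fix $t\le J$ and $a\le\min(t,\ell-1)$. All bounds are uniform in the conditioning.

\smallskip\noindent{\it Step 2: moments.}
Let $\eta$ and $\xi$ now be formed from the $z_i$ as in \eqref{etaxi}. Cumulants add over independent summands. For $1\le j\le t$, the joint cumulant of $j$ copies of $\xi$ carries the factor $\sum_i e^{\sqrt{-1}\,ij\theta}=0$. For $0\le j\le t$, the joint cumulant of $\eta$ and $j$ copies of $\xi$ carries the factor
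\[
\sum_{i=1}^{2t+1}\cos(ti\theta)\,e^{\sqrt{-1}\,ij\theta}=(t+\tfrac12)\,1(j=t).
\]
The moment--cumulant formula therefore gives
\[
\E\,\eta(\xi^{\otimes t})'=(t+\tfrac12)\,\K,
\]
where $\K$ is $\K_{t+1}$, padded with zeros and arranged as a $p\times p^t$ matrix.

The cases $j=1,2$ of the same sums describe the noise parts. That of $\xi$ has i.i.d.\ circular complex normal coordinates. That of $\eta$ is $N(0,(t+\frac12)I)$, and is independent of $\xi$.

Next, for every complex matrix $B$ with $p^t$ columns,
\begin{equation}\label{moment}
(\E|B\xi^{\otimes t}|^8)^{1/8}\le C\|B\|_F .
\end{equation}
By Minkowski's inequality it suffices to treat a single row $\beta'$. Classify each of the $t$ indices as one of the $q$ signal coordinates or as a noise coordinate. This writes $\beta'\xi^{\otimes t}$ as a sum of at most $(q+1)^t$ terms. Each is a monomial in the signal part times an independent factor $\tilde\beta'\xi_2^{\otimes j}$, where $\xi_2$ is the noise part and $|\tilde\beta|\le|\beta|$. For circular normal vectors, Wick's formula gives
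\[
\E|\tilde\beta'\xi_2^{\otimes j}|^2\le j!\,(2t+1)^j|\tilde\beta|^2 .
\]
Gaussian hypercontractivity bounds the $L^8$ norm by a constant times the $L^2$ norm. This proves \eqref{moment}.

Put $\Lambda=G^{\otimes a}\otimes(\Pi G)^{\otimes(t-a)}$ and $\psi=\Lambda\xi^{\otimes t}$. Then $\|\Lambda\|\le C$, and $\|\Lambda\|_F^2\le Cp^a$ because $\Pi$ has rank at most $J^4$. By \eqref{moment},
\begin{equation}\label{psi}
(\E|B\psi|^8)^{1/4}\le C\|B\|_F^2,\qquad(\E|\psi|^8)^{1/4}\le Cp^a,\qquad\|\E\psi\psi^*\|\le C.
\end{equation}

\smallskip\noindent{\it Step 3: concentration.}
Let $\hat T_1$ and $\hat T_2$ be the averages of $\eta_i\psi_i'$ over the first and the last $L$ blocks. Then $\hat M_{t,a}=G\operatorname{Re}(\hat T_1\hat T_2^*)G'$. The common mean $T=(t+\frac12)\K\Lambda'$ is real, has $\|T\|_F\le C$, and vanishes outside its first $q$ rows. We claim that
\begin{equation}\label{conc}
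\|\hat M_{t,a}-GTT'G'\|\to_P0 .
\end{equation}
Note that $L\asymp n$, so that $p/L\to0$ and $p^{a+1}/L^2\le p^\ell/L^2\to0$.

Let $W$ and $\hat W_2$ consist of the first $q$ rows of $T$ and $\hat T_2$. By \eqref{psi} and the Cauchy--Schwarz inequality, $\E\|\hat W_2\|_F^2\le C(1+p^a/L)$. Likewise, for any fixed $B$,
\[
\E\|(\hat T_i-T)B^*\|_F^2\le L^{-1}\E\,|\eta|^2|\bar B\psi|^2\le C(p/L)\|B\|_F^2 .
\]
The first $q$ columns of $\hat T_1\hat T_2^*-TT'$ are $(\hat T_1-T)\hat W_2^*+T(\hat W_2-W)^*$. For the first term use the last bound with $B=\hat W_2$, which is independent of $\hat T_1$. For the second use it with $B=W$. The expected squared Frobenius norm of these columns is thus at most $C(p/L+p^{a+1}/L^2)\to0$. The first $q$ rows are treated in the same way.

The remaining block is $(t+\frac12)L^{-2}Y_1'KY_2$. Here $K=\Psi_1\Psi_2^*$, and $\Psi_1,\Psi_2$ have the rows $\psi_i'$ of the two halves. By Step 2, $Y_1$ and $Y_2$ are independent standard Gaussian $L\times(p-q)$ matrices, independent of $K$. Two applications of \eqref{gordon} give
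\begin{equation}\label{block}
\E\|Y_1'(\operatorname{Re}K)Y_2\|\le2\sqrt p\,\E\|K\|_F+p\,\E\|K\|.
\end{equation}
By \eqref{psi}, $\E\|K\|_F^2\le CL^2p^a$. The first term in \eqref{block} is therefore $O(Lp^{(a+1)/2})=o(L^2)$.

For the second term we use \eqref{tropp} and \eqref{psi}, together with the bound $\E\max_{i\le L}Z_i\le L^{1/4}(\E Z_1^4)^{1/4}$ for identically distributed $Z_i\ge0$. Applied to the rows of $\Psi_2$, and then to the rows of $K$ given $\Psi_2$, they yield
\begin{align*}
\E\|\Psi_2\|^2&\le C(L+p^aL^{1/4}\log L),\\
\E(\|K\|^2\mid\Psi_2)&\le C(L\|\Psi_2\|^2+\|\Psi_2\|_F^2\,L^{1/4}\log L).
\end{align*}
As $\E\|\Psi_2\|_F^2\le CLp^a$, we obtain
\[
p^2\,\E\|K\|^2/L^4\le C\big(p^2/L^2+p^{a+2}L^{-11/4}\log L\big).
\]
Since $\ell\ge3$, eventually $p^{a+2}\le p^{\ell+1}\le L^{2+2/\ell}\le L^{8/3}$. The right side therefore tends to zero, and \eqref{conc} follows.

\smallskip\noindent{\it Step 4: learning $E_\ell$.}
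Let $\Pi_i$ be the projection onto $\hat E$ after $i$ rounds. We show by induction that $|(I-\Pi_i)e|\to_P0$ for every $e\in E^i$. This is trivial for $i=0$.

Consider round $i+1$, and let $\delta$ be the norm in \eqref{conc}. The matrix $GTT'G'$ has rank at most $q\le J$, so the $(J+1)$th singular value of $\hat M_{t,a}$ is at most $\delta$. The range of $\Pi_{i+1}$ contains the $J$ leading left singular vectors. Hence
\[
\|(I-\Pi_{i+1})GT\|^2\le\|(I-\Pi_{i+1})GTT'G'\|\le2\delta\to_P0 .
\]
Let $g=\K_{t+1}(\,\cdot\,,u_1,\dots,u_t)$ be a generator of $E^{i+1}$ with $t\le J$. By symmetry we may assume that $u_j\in E^i$ for $j>a=\min(t,\ell-1)$. Then
\[
GT(u_1\otimes\dots\otimes u_t)=(t+\tfrac12)\,G\,\K_{t+1}(\,\cdot\,,Gu_1,\dots,Gu_a,G\Pi_iu_{a+1},\dots,G\Pi_iu_t).
\]
By Step 1 and the induction hypothesis, this differs from $(t+\frac12)g$ by $o_P(1)$ in norm. So $|(I-\Pi_{i+1})g|\to_P0$, which completes the induction. Since $J\ge q$, we conclude that $|G\Pi_Je-e|\to_P0$ for all $e\in E_\ell$.

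\smallskip\noindent{\it Step 5: power.}
Let $m$ and $r$ be formed from the $z_i$ of the last part. Put $k'=\dim E_\ell>k$, and let $\K_{t_j+1}(\,\cdot\,,e_j,\dots,e_j)$, $j\le k'$, be the basis from Lemma~\ref{L3}(iii). For $U=e_j'r$, define polynomials $\pi_{j,t}$ of degree $t$ by
\[
\sum_{t\ge0}\pi_{j,t}(U)\,\zeta^t/t!=e^{\zeta U}/\E e^{\zeta U}.
\]
Differentiating $\E(me^{\zeta U})/\E e^{\zeta U}$ at $\zeta=0$ shows that $\E\{m\,\pi_{j,t}(U)\}$ is the joint cumulant of $m$ and $t$ copies of $U$. With $f_j=\pi_{j,t_j}(e_j'r)$ we therefore have
\[
\Cov(m,f_j)=cs\,\{c^{t_j-1}-(-s)^{t_j-1}\}\,\K_{t_j+1}(\,\cdot\,,e_j,\dots,e_j).
\]
The scalar factor is non-zero, since $t_j\ge2$ and $s<c$. So all $k'$ population canonical correlations between $(f_1,\dots,f_{k'})$ and the coordinates of $m$ in $E_\ell$ are positive. They do not depend on $p$.

Up to additive constants, the span of our features contains $\hat f_j=\pi_{j,t_j}(e_j'\Pi_JGr)$. Every moment of $v'r$ is bounded uniformly over unit vectors $v$. By Step 4, the conditional $L^2$ norm of $\hat f_j-f_j$, given the earlier parts, thus tends to zero in probability. The sample canonical correlations computed with the $\hat f_j$ consequently converge to the same positive limits.

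Canonical correlations do not decrease when either set of variables is enlarged. So, with probability tending to one, $\hat S_1$ is non-singular, $h\ge k'>k$, and $T_k\ge\hat\lambda_{k+1}$ is bounded away from zero. The number of features is bounded, so the critical value is $O(p/n)\to0$ by \eqref{markov}. \qed

\medskip\noindent{\bf Proof of Theorem~\ref{T4}.}
We use the Hermite expansion that is standard for such bounds \citep{KWB,DLB}. Put $e=\dim E_{\ell-1}\le k$, and write $z_1=(u,v)$ in orthonormal coordinates for $E_{\ell-1}$ and its complement. Let $x=(u,g)$ with $g\in\R^{p-e}$. Under $Q$, let $g$ be standard normal and independent of $u$, so that $Q$ belongs to $H_{0k}$. Under $\Prob$, let $g=O(v',z_2')'$, where $O$ is Haar orthogonal and common to all observations. Denote the first $q-e$ columns of $O$ by $V$.

Define the normalized Hermite tensors by
\[
h_j(v)=(j!)^{-1/2}\,\E_\gamma(v+\sqrt{-1}\,\gamma)^{\otimes j},
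\]
with $\gamma$ standard normal, and put $\chi_j(u)=\E\{h_j(v)\mid u\}$. Given $O$ and $u$, the mean of $h_j(g)$ under $\Prob$ is $V^{\otimes j}\chi_j(u)$. By Jensen's inequality and the exponential moment,
\[
\E\|\chi_j\|_F^2\le\E(|v|^2+|\gamma|^2)^j/j!\le(Cj)^j .
\]

Lemma~\ref{L3}(ii), applied with $\ell-1$, gives near the origin
\[
\E\,e^{\vartheta'u+\beta'v-|\beta|^2/2}=\E e^{\vartheta'u}\,\{1+O(|\beta|^\ell)\}.
\]
Comparing powers of $\beta$, we find $\E\{e^{\vartheta'u}h_j(v)\}=0$ for $1\le j<\ell$ and all small $\vartheta$. Hence $\chi_j=0$ almost surely for these $j$.

Expand the polynomial as
\[
f=\sum_{\mathbf j}\big\langle f_{\mathbf j}(u_1,\dots,u_n),\,h_{j_1}(g_1)\otimes\dots\otimes h_{j_n}(g_n)\big\rangle .
\]
The sum is over $\mathbf j=(j_1,\dots,j_n)$ with $|\mathbf j|=\sum_ij_i\le D$, and the coefficient tensors are symmetric within each factor. Orthogonality gives $\operatorname{Var}_{\mathbb Q}f\ge\sum_{\mathbf j\neq0}\E\|f_{\mathbf j}\|_F^2$. The term $\mathbf j=0$ has the same mean under both laws. By the Cauchy--Schwarz inequality,
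\[
|\E_\Prob f-\E_{\mathbb Q}f|^2\le\operatorname{Var}_{\mathbb Q}f\,\sum_{1\le|\mathbf j|\le D}\big\|\E V^{\otimes|\mathbf j|}\big\|^2\prod_{i=1}^n\E\|\chi_{j_i}\|_F^2 .
\]

Let $\tilde V$ be an independent copy of $V$. Each of the at most $q^2$ entries of $V'\tilde V$ is distributed as one coordinate of a uniform unit vector in $\R^{p-e}$. Therefore
\[
\|\E V^{\otimes\sigma}\|^2=\|\E(V'\tilde V)^{\otimes\sigma}\|\le\E\|V'\tilde V\|^\sigma\le(C\sigma/p)^{\sigma/2}.
\]
Only those $\mathbf j$ contribute whose non-zero entries are all at least $\ell$. At most $2^\sigma n^{\sigma/\ell}$ of them have $|\mathbf j|=\sigma$. The sum is thus bounded by
\[
\sum_{\sigma\ge1}\big(Cn^{1/\ell}D^{3/2}p^{-1/2}\big)^\sigma,
\]
which tends to zero under the stated condition. \qed

\end{document}
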